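\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\qnumb}[1]{[{#1}]_{q}}
\DeclareMathOperator{\PHG}{PHG}
\DeclareMathOperator{\Hom}{Hom}

\title{Non-free spreads in projective Hjelmslev geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    A finite projective space has a spread of subspaces of a given dimension as soon as the obvious counting condition is met.
    In the projective Hjelmslev geometry $\PHG(R^n)$ over a finite chain ring $R$, the same holds for free subspaces, but not for non-free ones.
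    The shapes which admit a spread have not been known, even for rings of length $2$.

    In this article, we determine these shapes for all chain rings of length $2$, and for chain rings of any length $m$ once $n$ exceeds an explicit bound depending only on $m$ and the free rank $a$ of the blocks.
    In both situations, a spread exists if and only if $a$ divides $n$ and the number of blocks is either coprime to $q$ or divisible by $q^a$, where $q$ is the order of the residue field.
    We also show that for $m \geq 3$, a lower bound on $n$ cannot be avoided, and we settle the case $n = 2a$.
    All constructions are explicit.

    \par\vskip\baselineskip\noindent
    \textbf{Keywords.} Projective Hjelmslev geometries, finite chain rings, spreads, design theory, vector space partitions.
\end{abstract}

\section{Introduction}

A \emph{spread} of a finite projective space is a partition of its points into subspaces of equal dimension, or in the language of design theory, a Steiner system of strength $1$.
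The existence question has a classical answer, see Segre (1964) \cite{Segre}:
the vector space $\F_q^n$ has a spread of subspaces of dimension $a$ if and only if $a$ divides $n$.
This is exactly the condition obtained by counting points.

Replacing $\F_q$ by a finite chain ring $R$ of length $m$, like $\Z/p^m\Z$ or $\F_q[X]/(X^m)$, we arrive at the \emph{projective Hjelmslev geometry} $\PHG(R^n)$, the geometric counterpart of linear codes over $R$ \cite{HL}.
Its points are the free submodules of rank $1$ of $R^n$.
The role of the dimension of a submodule is taken by its \emph{shape} $\lambda = (\lambda_1,\ldots,\lambda_n)$, which lists the lengths of its cyclic summands.
The number $a$ of summands of full length $m$ is the \emph{free rank}.
A \emph{$\lambda$-spread} is a set of submodules of shape $\lambda$ such that each point lies in exactly one of them.
For $R = \Z/p^m\Z$, this amounts to a partition of the elements of order $p^m$ in $(\Z/p^m\Z)^n$ by subgroups of a given isomorphism type.

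Again, counting points shows that $a$ must divide $n$.
Landjev (2009) proved that this condition is sufficient for spreads of free submodules \cite{Landjev}.
Non-free spreads were taken up by Kiermaier and Landjev (2012) as a part of the theory of designs in Hjelmslev geometries \cite{KL}.
Here the counting condition is no longer sufficient, as the shape $(2,2,1,0)$ for $m = 2$ shows.
This raises the problem of determining the shapes for which a spread exists.
Sufficient conditions and further non-existence results have been given by Landjev and Georgieva (2019) \cite{LG}.
To our knowledge, the problem has remained open even for $m = 2$.

In this article, we solve the problem for $m = 2$, and for every $m$ provided that $n$ is large in terms of $m$ and $a$.
The answer depends on $a$, $n$ and the \emph{defect}
\[
    s = \sum_{i > a} (m - 1 - \lambda_i)
\]
only: a $\lambda$-spread exists if and only if $a \mid n$ and $s \notin \{1,\ldots,a-1\}$.
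For $m \geq 3$ and small $n$ this criterion is false, and our classification is not complete.
For given $m$ and $a$, finitely many shapes stay undecided.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:spreads} contains the elementary counting.
In Section~\ref{sec:intersection}, we derive equations for the intersection numbers of a spread with respect to a linear form (Lemma~\ref{lem:intersection}).
They yield a divisibility condition (Theorem~\ref{thm:divisibility}) and an inequality (Theorem~\ref{thm:inequality}).
Section~\ref{sec:shells} is about vector spaces.
Its main result is a partition of the complement of a subspace, found by means of a trade (Lemma~\ref{lem:trade}).
In Section~\ref{sec:construction}, such partitions are lifted to $R^n$ one layer at a time, giving spreads of large defect (Theorem~\ref{thm:fibred}) and spreads of large rank (Theorem~\ref{thm:large}).
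The resulting classification is stated in Section~\ref{sec:classification} (Theorem~\ref{thm:main}), and the remaining cases are discussed in Section~\ref{sec:outlook}.

\section{Preliminaries}\label{sec:prelim}

For the following facts on chain rings and their modules, see \cite{HL}.
Let $R$ be a finite chain ring, not necessarily commutative, with radical $J$ and residue field $R/J \cong \F_q$.
The one-sided ideals of $R$ are
\[
    R = J^0 \supsetneq J \supsetneq \ldots \supsetneq J^m = 0\text{,}
\]
and $m$ is the \emph{length} of $R$.
All modules are right modules.
We have $\#J^i = q^{m-i}$ and $J^i/J^j \cong R/J^{j-i}$ for $0 \leq i \leq j \leq m$.
A module annihilated by $J$ is called \emph{semisimple} and is regarded as a vector space over $\F_q$.
We write $\qnumb{k} = (q^k - 1)/(q-1)$.

Let $V = R^n/R^nJ \cong \F_q^n$.
The images in $V$ of a vector $x$ and of a submodule $B$ of $R^n$ are denoted by $\bar{x}$ and $\bar{B}$.
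Any lift of a basis of $V$ is a basis of $R^n$.
The points of $\PHG(R^n)$ are the submodules $xR$ with $\bar{x} \neq 0$.
A surjective $R$-linear map $\chi\colon R^n \to R$ will be called a \emph{form}.
It induces a non-zero linear map $V \to \F_q$, whose kernel we denote by $H_\chi$.
All hyperplanes of $V$ arise in this way.

For each submodule $B$ of $R^n$ there is a basis $e_1,\ldots,e_n$ of $R^n$ such that
\begin{equation}\label{eq:basis}
    B = e_1J^{m-\lambda_1} \oplus \ldots \oplus e_nJ^{m-\lambda_n}
    \qquad\text{with}\qquad
    m \geq \lambda_1 \geq \ldots \geq \lambda_n \geq 0\text{.}
\end{equation}
The sequence $\lambda = (\lambda_1,\ldots,\lambda_n)$ is determined by the isomorphism type of $B$ and is called its \emph{shape}.
Repeated entries will be abbreviated by exponents.
The \emph{free rank} $a$ is the number of entries equal to $m$, so $a = \dim\bar{B}$.

From now on, $\lambda$ is a fixed shape of free rank $a$.
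Leaving aside two trivial cases, we assume $1 \leq a < n$.

\begin{definition}\label{def:defect}
    For $i\in\{a+1,\ldots,n\}$ let $\nu_i = m - 1 - \lambda_i$, such that $0 \leq \nu_{a+1} \leq \ldots \leq \nu_n \leq m-1$.
    The \emph{defect} $s$, the \emph{depth} $h$ and the \emph{width} $c$ of $\lambda$ are
    \[
        s = \sum_{i > a} \nu_i\text{,}\qquad
        h = \nu_n\text{,}\qquad
        c = \#\{i > a \mid \nu_i > 0\}\text{.}
    \]
\end{definition}

We note that $c \leq s \leq h(n-a)$.
For a submodule $B$ of shape $\lambda$, we set $B^\circ = B \cap R^nJ$.
In terms of the basis in~\eqref{eq:basis},
\begin{equation}\label{eq:circ}
    B^\circ = \bigoplus_{i \leq a} e_iJ \;\oplus\; \bigoplus_{i > a} e_iJ^{\nu_i + 1}\text{.}
\end{equation}
So $B^\circ$ has index $q^a$ in $B$ and index $q^s$ in $R^nJ$.

\section{Spreads in Hjelmslev geometries}\label{sec:spreads}

A point $xR$ lies in $B$ if and only if $x \in B \setminus B^\circ$.
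Therefore, spreads can be described in terms of vectors.

\begin{definition}
    Let $T \subseteq V \setminus \{0\}$.
    A set $\cS$ of submodules of $R^n$ of shape $\lambda$ is a \emph{$\lambda$-spread over $T$} if the sets $B \setminus B^\circ$ with $B \in \cS$ partition $\{x \in R^n \mid \bar{x} \in T\}$.
    The elements of $\cS$ are its \emph{blocks}.

    For $T = V \setminus \{0\}$, we call $\cS$ a \emph{$\lambda$-spread} of $\PHG(R^n)$.
    It is \emph{fibred} if the images in $V$ of any two blocks are equal or have trivial intersection.
\end{definition}

If $V \setminus \{0\}$ is partitioned into sets $T_i$, then the union of $\lambda$-spreads over the $T_i$ is a $\lambda$-spread of $\PHG(R^n)$.

\begin{lemma}\label{lem:count}
    Let $\cS$ be a $\lambda$-spread of $\PHG(R^n)$.
    \begin{enumerate}[(a)]
        \item\label{lem:count:point} Each non-zero vector of $V$ lies in $\bar{B}$ for exactly $q^s$ blocks $B$.
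        \item\label{lem:count:blocks} We have $a \mid n$ and $\#\cS = q^s(1 + q^a + \ldots + q^{n-a})$.
        \item\label{lem:count:hyperplane} Each hyperplane of $V$ contains $\bar{B}$ for exactly $q^s(1 + q^a + \ldots + q^{n-2a})$ blocks $B$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    The preimage of a non-zero vector $v \in V$ is a coset of $R^nJ$.
    A block $B$ meets it in a coset of $B^\circ$ if $v \in \bar{B}$, and not at all otherwise.
    This proves~\ref{lem:count:point}.
    It follows that $\#\cS\cdot(q^a - 1) = q^s(q^n - 1)$.
    Hence $q^a - 1$ divides $q^n - 1$, which gives~\ref{lem:count:blocks}.
    A hyperplane misses $q^n - q^{n-1}$ vectors of $V$, and it misses $q^a - q^{a-1}$ vectors of each $\bar{B}$ that it does not contain.
    By~\ref{lem:count:point}, the number of these blocks $B$ is $q^{s+n-a}$, and~\ref{lem:count:hyperplane} follows.
\end{proof}

In particular, $q^s$ is the largest power of $q$ dividing the number of blocks.

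\section{Intersection numbers}\label{sec:intersection}

Counting with respect to hyperplanes is a standard source of divisibility conditions for vector space partitions, see \cite{Heden,HKK}.
Over a chain ring, a form gives a whole sequence of such counts.
For a $\lambda$-spread $\cS$ over a set $T$, a form $\chi$ and $j \in \{1,\ldots,m\}$, we define the \emph{intersection numbers}
\[
    \alpha_j(\chi) = \#\{B \in \cS \mid \chi(B) \subseteq J^j\}
    \qquad\text{and}\qquad
    \beta_j(\chi) = \#\{B \in \cS \mid \chi(B^\circ) \subseteq J^j\}\text{.}
\]
Thus $\alpha_1(\chi)$ is the number of blocks with $\bar{B} \subseteq H_\chi$.

\begin{lemma}\label{lem:intersection}
    For all $j \in \{2,\ldots,m\}$, we have
    \[
        \beta_j(\chi) = q^a\alpha_j(\chi)
        \qquad\text{and}\qquad
        \beta_j(\chi) \leq \alpha_{j-1}(\chi)\text{.}
    \]
\end{lemma}

\begin{proof}
    We fix $z \in J^{j-1} \setminus J^j$.
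    For $X \subseteq R^n$ let
    \[
        \Delta(X) = \#\{x \in X \mid \chi(x) \in J^j\} - \#\{x \in X \mid \chi(x) \in z + J^j\}\text{.}
    \]
    If $X$ is invariant under the translation by some vector $w$ with $\chi(w) = z$, then $\Delta(X) = 0$.

    Since $j \geq 2$, we have $z \in J = \chi(R^nJ)$.
    The set $\{x \in R^n \mid \bar{x} \in T\}$ is a union of cosets of $R^nJ$, so $\Delta$ vanishes on it.
    For a submodule $M$, the image $\chi(M)$ is a right ideal.
    Either it is contained in $J^j$ and $\Delta(M) = \#M$, or it contains $z$ and $\Delta(M) = 0$.
    Therefore
    \[
        0 = \sum_{B \in \cS} \big(\Delta(B) - \Delta(B^\circ)\big) = q^{(m-1)n - s}\big(q^a\alpha_j(\chi) - \beta_j(\chi)\big)\text{.}
    \]

    For the inequality, let $\chi(B^\circ) \subseteq J^j$.
    As $BJ \subseteq B^\circ$, we get $\chi(B)J \subseteq J^j$.
    Because of $j \leq m$, this forces $\chi(B) \subseteq J^{j-1}$.
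\end{proof}

\begin{theorem}\label{thm:divisibility}
    If $\PHG(R^n)$ has a $\lambda$-spread, then $s = 0$ or $s \geq a$.
\end{theorem}

\begin{proof}
    Let $\cS$ be a $\lambda$-spread and $s > 0$.
    Then $m \geq 2$ and $c \geq 1$.
    For each block $B$, we choose a basis as in~\eqref{eq:basis} and set
    \[
        W_B = \langle \bar{e}_i \mid \lambda_i \geq m - 1\rangle\text{.}
    \]
    This is a subspace of $V$ of codimension $c$.
    By~\eqref{eq:circ}, a form $\chi$ satisfies $\chi(B^\circ) \subseteq J^2$ if and only if $\chi(e_i) \in J$ for all $i$ with $\lambda_i \geq m-1$, that is, if and only if $W_B \subseteq H_\chi$.
    So by Lemma~\ref{lem:intersection} with $j = 2$, for every hyperplane $H$ of $V$ the number of blocks $B$ with $W_B \subseteq H$ is divisible by $q^a$.

    Each $W_B$ lies in $\qnumb{c}$ hyperplanes.
    Summing over all $H$, we see that $q^a$ divides $\#\cS\cdot\qnumb{c}$.
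    As $\qnumb{c}$ is coprime to $q$, Lemma~\ref{lem:count}\ref{lem:count:blocks} gives $s \geq a$.
\end{proof}

Using the equations for all values of $j$ at once, we get lower bounds.

\begin{theorem}\label{thm:inequality}
    Let $\cS$ be a $\lambda$-spread of $\PHG(R^n)$.
    Then
    \[
        s + n - 2a \geq ha\text{.}
    \]
    If $\cS$ is fibred, then $s \geq ha$.
\end{theorem}

\begin{proof}
    We choose a block $B$ and a basis as in~\eqref{eq:basis}.
    Let $\chi$ be the coordinate function belonging to $e_n$.
    Then $\chi(B) = J^{h+1}$, so $\alpha_{h+1}(\chi) \geq 1$.
    By Lemma~\ref{lem:intersection}, $\alpha_{j-1}(\chi) \geq q^a\alpha_j(\chi)$ for $2 \leq j \leq h+1$, and hence
    \begin{equation}\label{eq:chain}
        \alpha_1(\chi) \geq q^{ha}\text{.}
    \end{equation}
    On the other hand, Lemma~\ref{lem:count}\ref{lem:count:hyperplane} shows $\alpha_1(\chi) < 2q^{s+n-2a} \leq q^{s+n-2a+1}$.
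    This proves the first statement.

    If $\cS$ is fibred, the blocks with image $\bar{B}$ form a $\lambda$-spread over $\bar{B} \setminus \{0\}$.
    It has $q^s$ blocks by Lemma~\ref{lem:count}\ref{lem:count:point}.
    The proof of~\eqref{eq:chain} applies to this smaller spread, too, and yields $q^s \geq q^{ha}$.
\end{proof}

\section{Partitions of shells}\label{sec:shells}

In this section, all spaces are finite vector spaces over $\F_q$.

\begin{definition}
    Let $k \geq 0$ and $b \geq 1$.
    A \emph{shell of type $(k,b)$} is a set $U \setminus K$, where $K \leq U$ are subspaces with $\dim K = k$ and $\dim U = k + b$.
\end{definition}

The next lemma is well known.
Its second part is the construction of vector space partitions by Beutelspacher \cite{Beutelspacher} and Bu \cite{Bu}.

\begin{lemma}\label{lem:split}
    Let $U \setminus K$ be a shell of type $(k,b)$.
    \begin{enumerate}[(a)]
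        \item\label{lem:split:spread} If $b' \mid b$, then $U \setminus K$ has a partition into shells of type $(k,b')$.
        \item\label{lem:split:hole} Let $K' \leq K$ be of dimension $k' \leq k - b$.
        Then $U \setminus K$ has a partition into shells $U_i \setminus K'$ of type $(k',b)$ with $U_i \cap K = K'$.
        Any one subspace $U_0 \leq U$ of dimension $k' + b$ with $U_0 \cap K = K'$ may be prescribed as one of the $U_i$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    For~\ref{lem:split:spread}, take the preimages of the elements of a spread of $U/K$.

    For~\ref{lem:split:hole}, we have $U/K' = (U_0/K') \oplus (K/K')$.
    We identify $K/K'$ with the field $\F_{q^{k-k'}}$ and choose an injective linear map $\iota\colon U_0/K' \to K/K'$.
    Each pair $(x,y)$ with $x \neq 0$ lies on the graph of exactly one of the maps $x \mapsto \tau\iota(x)$ with $\tau \in \F_{q^{k-k'}}$.
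    The preimages of these graphs in $U$ are the required subspaces, and $\tau = 0$ gives $U_0$.
\end{proof}

Part~\ref{lem:split:hole} moves the parts away from $K$ only at the price of lowering $k$ by at least $b$.
The following lemma does so without lowering $k$.
We first find a partition with a single bad part and then remove that part by a trade.
Preparing a configuration in advance to take up a leftover is the idea behind the absorbing method, which has been applied to subspace designs in \cite{KSS}.
Here a single explicit configuration suffices.

\begin{lemma}\label{lem:trade}
    Let $k \geq 1$ and $b \geq 2k$.
    Every shell $U \setminus K$ of type $(k,4b)$ has a partition into shells $U_i \setminus K_i$ of type $(k,b)$ with $U_i \cap K = 0$.
\end{lemma}

\begin{proof}
    We call a shell $U' \setminus K'$ of type $(k,b)$ \emph{good} if $U' \cap K = 0$.
    Let $F = \F_{q^b}$ and $E = \F_{q^{2b}} \supseteq F$.
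    As $b \geq 2k$, there are $k$-dimensional $\F_q$-subspaces $X$ and $X'$ of $F$ with $X \cap X' = 0$, and there is an $\F_q$-subspace $L$ of $E$ of dimension $k + b$ containing $X \oplus X'$.
    Let $Z$ be a vector space of dimension $b$.
    Comparing dimensions, we may assume
    \[
        U = L \times E \times Z
        \qquad\text{and}\qquad
        K = X \times 0 \times 0\text{.}
    \]
    We identify $Z$ with $0 \times 0 \times Z$.
    For $\tau \in E$ let
    \begin{align*}
        G_\tau  & = \{(x,\tau x,0) \mid x \in L\}\text{,}  \\
        K_\tau  & = \{(x,\tau x,0) \mid x \in X\}\text{,}  \\
        K'_\tau & = \{(x,\tau x,0) \mid x \in X'\}\text{.}
    \end{align*}
    Then $K_\tau$ and $K'_\tau$ are $k$-dimensional subspaces of $G_\tau$, and distinct subspaces $G_\tau$ have trivial intersection.
    The set $U \setminus K$ is the disjoint union of the following shells.
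    \begin{itemize}
        \item The shell $C = (X \times F \times 0) \setminus K$ of type $(k,b)$.
        It is not good.
        \item The shells $(X \times E \times 0) \setminus (X \times F \times 0)$ and $(X \times E \times Z) \setminus (X \times E \times 0)$ of types $(k+b,b)$ and $(k+2b,b)$.
        We split them by Lemma~\ref{lem:split}\ref{lem:split:hole} with $K' = 0 \times X \times 0$.
        In both cases the removed subspace contains $K$, so each resulting subspace $U_i$ satisfies $U_i \cap K \leq K' \cap K = 0$.
        Hence all parts are good.
        \item The shells $(G_\tau \oplus Z) \setminus (K_\tau \oplus Z)$ of type $(k+b,b)$, where $\tau \in E$.
        They partition the set of all vectors whose first coordinate is not in $X$.
        Again we apply Lemma~\ref{lem:split}\ref{lem:split:hole}.
        For $\tau = 0$, we let $K'$ be any $k$-dimensional subspace of $Z$.
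        As $K_0 = K$, the parts are good for the same reason as before.
        For $\tau \neq 0$, we take $K' = K_\tau$ and prescribe the part $G_\tau \setminus K_\tau$.
        Here the parts are good because $(G_\tau \oplus Z) \cap K = 0$.
    \end{itemize}
    We have found a partition of $U \setminus K$ into shells of type $(k,b)$ in which $C$ is the only part that is not good, and which contains $G_\tau \setminus K_\tau$ for all $\tau \in F^*$.

    Now let $C' = (X' \times F \times 0) \setminus (X' \times 0 \times 0)$ and $D = 0 \times F^* \times 0$.
    As $X$ and $X'$ are contained in the field $F$, we have the disjoint unions
    \[
        C = D \cup \bigcup_{\tau \in F^*} (K_\tau \setminus \{0\})
        \qquad\text{and}\qquad
        C' = D \cup \bigcup_{\tau \in F^*} (K'_\tau \setminus \{0\})\text{.}
    \]
    Therefore
    \[
        C \cup \bigcup_{\tau \in F^*} (G_\tau \setminus K_\tau)
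        \;=\; D \cup \bigcup_{\tau \in F^*} (G_\tau \setminus \{0\})
        \;=\; C' \cup \bigcup_{\tau \in F^*} (G_\tau \setminus K'_\tau)\text{,}
    \]
    and all three unions are disjoint.
    The shells on the right-hand side are good, since $X \cap X' = 0$ and $G_\tau \cap K = 0$ for $\tau \neq 0$.
    Exchanging the shells on the left for those on the right completes the proof.
\end{proof}

\section{Construction of spreads}\label{sec:construction}

We will obtain the blocks from graphs of $R$-linear maps into the module
\[
    Q = \bigoplus_{i > a} R/J^{\nu_i}\text{.}
\]
Let $U$ be a subspace of $V$, and let $\Lambda \leq R^n$ be the free module generated by a lift of a basis of $U$.
For a finite module $P$, a set $T \subseteq U \setminus \{0\}$ and $\varphi \in \Hom_R(\Lambda,P)$, we write
\[
    \Gamma(T,\varphi) = \{(x,\varphi(x)) \mid x \in \Lambda,\ \bar{x} \in T\}\text{.}
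\]

\begin{definition}
    A \emph{$(k,b)$-tiling of $T$ over $P$} is a partition of the set
    \[
        \{(x,y) \in \Lambda \times P \mid \bar{x} \in T\}
    \]
    into sets $\Gamma(T_i,\varphi_i)$, where each $T_i$ is a shell of type $(k,b)$ in $U$ and $\varphi_i \in \Hom_R(\Lambda,P)$.
\end{definition}

A shell of type $(k,b)$ has a $(k,b)$-tiling over the zero module, consisting of a single part.
The following lemma describes the tilings we are aiming at.

\begin{lemma}\label{lem:blocks}
    Let $a \leq \dim U \leq n - c$.
    If $T \subseteq U \setminus \{0\}$ has a $(0,a)$-tiling over $Q$, then there is a $\lambda$-spread over $T$.
    The image in $V$ of each of its blocks is contained in $U$.
\end{lemma}

\begin{proof}
    Let $u = \dim U$.
    We extend a basis $e_1,\ldots,e_u$ of $\Lambda$ to a basis $e_1,\ldots,e_n$ of $R^n$ and set
    \[
        N = \bigoplus_{i > u} e_iJ
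        \qquad\text{and}\qquad
        M = \bigoplus_{i > u} e_iJ^{\nu_i + 1}\text{.}
    \]
    Because of $u \leq n - c$, we have $\nu_i = 0$ for $a < i \leq u$.
    So we may identify $Q$ with $N/M$.
    For an $a$-dimensional subspace $A$ of $U$ and $\varphi \in \Hom_R(\Lambda,Q)$, we define the submodule
    \[
        B(A,\varphi) = \{x + y \mid x \in \Lambda,\ y \in N,\ \bar{x} \in A,\ y + M = \varphi(x)\}\text{.}
    \]
    The module $B(A,0)$ is the direct sum of $\{x \in \Lambda \mid \bar{x} \in A\}$ and $M$.
    Its shape is $(m^a,(m-1)^{u-a},\lambda_{u+1},\ldots,\lambda_n) = \lambda$.
    Since $\Lambda$ is free, $\varphi$ lifts to an $R$-linear map $\tilde{\varphi}\colon \Lambda \to N$, and $x + y \mapsto x + y + \tilde{\varphi}(x)$ is an isomorphism from $B(A,0)$ to $B(A,\varphi)$.
    Hence $B(A,\varphi)$ has shape $\lambda$, too.

    The vectors of $R^n$ with image in $U$ are those of $\Lambda \oplus N$.
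    Under the map $\Lambda \oplus N \to \Lambda \times Q$ given by $x + y \mapsto (x,y+M)$, the preimage of $\Gamma(A \setminus \{0\},\varphi)$ is $B(A,\varphi) \setminus B(A,\varphi)^\circ$.
    So the preimages of the parts of the tiling yield a $\lambda$-spread over $T$.
\end{proof}

To get from the zero module to $Q$, we add one semisimple layer after the other.
Each step is a problem on vector spaces.

\begin{lemma}\label{lem:step}
    Let $P$ be a finite module and $S \leq P$ a semisimple submodule of dimension $d \geq 1$.
    Assume that $T$ has a $(k,b)$-tiling over $P/S$.
    \begin{enumerate}[(a)]
        \item\label{lem:step:split} If $0 \leq k' \leq \min(k,\,k + d - b)$, then $T$ has a $(k',b)$-tiling over $P$.
        \item\label{lem:step:trade} If $b = 4b'$ with an integer $b' \geq 2(k+d)$, then $T$ has a $(k+d,b')$-tiling over $P$.
    \end{enumerate}
\end{lemma}

\begin{proof}
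    Let $\Gamma(W \setminus K,\varphi')$ be a part of the given tiling.
    It is enough to partition its preimage $\Omega$ in $\Lambda \times P$ into parts of the required type.
    We lift $\varphi'$ to $\varphi \in \Hom_R(\Lambda,P)$ and consider the shell
    \[
        \Sigma = (W \times S) \setminus (K \times S)
    \]
    of type $(k+d,b)$ in the vector space $U \times S$.
    A pair $(x,y) \in \Lambda \times P$ is in $\Omega$ if and only if $(\bar{x},\,y - \varphi(x)) \in \Sigma$.

    There is a partition of $\Sigma$ into shells $W_i \setminus K_i$ of the required type such that $W_i \cap (0 \times S) = 0$.
    In case~\ref{lem:step:split}, it is provided by Lemma~\ref{lem:split}\ref{lem:split:hole} with a $k'$-dimensional subspace $K'$ of $K \times 0$, and in case~\ref{lem:step:trade} by Lemma~\ref{lem:trade}.

    The projection to $U$ is injective on $W_i$.
    So it maps $W_i \setminus K_i$ to a shell $T_i$ of the same type, and $W_i$ is contained in the graph of a linear map $\psi_i\colon U \to S$.
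    As $SJ = 0$, the map $\varphi_i(x) = \varphi(x) + \psi_i(\bar{x})$ is $R$-linear.
    Now $(x,y) \in \Gamma(T_i,\varphi_i)$ is equivalent to $(\bar{x},\,y - \varphi(x)) \in W_i \setminus K_i$.
    Hence the sets $\Gamma(T_i,\varphi_i)$ partition $\Omega$.
\end{proof}

Part~\ref{lem:step:split} alone is enough to characterize the shapes of the fibred spreads.

\begin{theorem}\label{thm:fibred}
    There is a fibred $\lambda$-spread of $\PHG(R^n)$ if and only if $a \mid n$ and $s \geq ha$.
\end{theorem}

\begin{proof}
    The conditions are necessary by Lemma~\ref{lem:count}\ref{lem:count:blocks} and Theorem~\ref{thm:inequality}.

    For the converse, we first find a chain $Q = Q_0 \geq Q_1 \geq \ldots \geq Q_h = 0$ whose quotients are semisimple of dimension at least $a$.
    For $h = 0$ we have $Q = 0$, and there is nothing to do.
    For $h \geq 1$, we use the wrap-around rule from scheduling theory \cite{McNaughton}.
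    We cut the first $s$ terms of the periodic sequence $1,\ldots,h,1,\ldots,h,\ldots$ into consecutive segments of lengths $\nu_{a+1},\ldots,\nu_n$.
    No segment contains a number twice, as $\nu_i \leq h$.
    Each of the numbers $1,\ldots,h$ occurs in at least $a$ segments, as $s \geq ha$.
    Let $d_{ij}$ be the number of terms not exceeding $j$ in the segment belonging to $\nu_i$, and set
    \[
        Q_j = \bigoplus_{i > a} J^{d_{ij}}/J^{\nu_i}\text{.}
    \]
    Then $Q_{j-1}/Q_j$ is semisimple, and its dimension is the number of segments containing $j$.

    Now let $U$ be an element of a spread of $a$-dimensional subspaces of $V$.
    The set $T = U \setminus \{0\}$ has a $(0,a)$-tiling over $Q/Q_0 = 0$.
    By Lemma~\ref{lem:step}\ref{lem:step:split} with $k = k' = 0$ and $b = a$, it has one over $Q/Q_j$ for all $j$, and thus over $Q$.
    Since $c \leq n - a$, Lemma~\ref{lem:blocks} gives a $\lambda$-spread over $T$ all of whose blocks have the image $U$.
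    The union over all $U$ is a fibred $\lambda$-spread.
\end{proof}

For $s < ha$, a spread cannot be fibred.
In this range we use part~\ref{lem:step:trade}, which allows us to accumulate the dimensions of the layers until their sum is large enough.

\begin{theorem}\label{thm:large}
    Let $a \mid n$ and $s \geq a$.
    If
    \[
        n \geq (2^{2h-1} + 1)\,ha\text{,}
    \]
    then $\PHG(R^n)$ has a $\lambda$-spread.
\end{theorem}

\begin{proof}
    By Theorem~\ref{thm:fibred}, we may assume $s < ha$.
    For $j \in \{0,\ldots,h\}$ let $P_j = Q/QJ^j$, and let $s_j$ be the length of this module.
    Then $P_0 = 0$, $P_h = Q$ and $0 = s_0 < s_1 < \ldots < s_h = s$.
    The kernel of the natural map $P_j \to P_{j-1}$ is semisimple of dimension $s_j - s_{j-1}$.
    We set
    \[
        b = 2ha
        \qquad\text{and}\qquad
        u = 4^{h-1}b\text{.}
    \]
    From $c \leq s < ha$ and the bound on $n$, we get $u \leq n - c$.
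    As $a$ divides both $u$ and $n$, there is a chain of subspaces $V_0 < V_1 < \ldots < V_r = V$ with $\dim V_i = u + ia$.

    We start with $U = V_0$ and the shell $T = V_0 \setminus \{0\}$ of type $(0,u)$.
    We claim that $T$ has an $(s_j,4^{h-1-j}b)$-tiling over $P_j$ for all $j \in \{0,\ldots,h-1\}$.
    This is clear for $j = 0$.
    The step from $j-1$ to $j$ is Lemma~\ref{lem:step}\ref{lem:step:trade}, which applies because $4^{h-1-j}b \geq b > 2s_j$.
    So there is an $(s_{h-1},b)$-tiling over $P_{h-1}$.
    Splitting its shells by Lemma~\ref{lem:split}\ref{lem:split:spread}, we get an $(s_{h-1},a)$-tiling over $P_{h-1}$.
    For the last layer, we apply Lemma~\ref{lem:step}\ref{lem:step:split} with $k = s_{h-1}$, $d = s - s_{h-1}$ and $k' = 0$.
    Its condition reads $s \geq a$.
    The result is a $(0,a)$-tiling of $T$ over $Q$, and Lemma~\ref{lem:blocks} gives a $\lambda$-spread over $V_0 \setminus \{0\}$.

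    It remains to treat the shells $V_{i+1} \setminus V_i$.
    As $\dim V_i \geq u \geq ha + a$, Lemma~\ref{lem:split}\ref{lem:split:hole} splits them into shells $T = U \setminus K$ of type $(ha,a)$.
    Applying Lemma~\ref{lem:step}\ref{lem:step:split} repeatedly with $k' = k - a$, we see that such a shell has an $((h-j)a,a)$-tiling over $P_j$ for all $j \in \{0,\ldots,h\}$.
    For $j = h$, this is a $(0,a)$-tiling over $Q$.
    Since $\dim U = (h+1)a \leq u \leq n - c$, Lemma~\ref{lem:blocks} gives a $\lambda$-spread over $T$.

    The sets $T$ considered above partition $V \setminus \{0\}$, so the union of all these spreads is a $\lambda$-spread of $\PHG(R^n)$.
\end{proof}

\section{Classification}\label{sec:classification}

\begin{theorem}\label{thm:main}
    Let $R$ be a finite chain ring of length $m \geq 2$, and let $\lambda$ be a shape of free rank $a$ with $1 \leq a < n$.
    Assume that
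    \[
        m = 2
        \qquad\text{or}\qquad
        n \geq (2^{2m-3} + 1)(m-1)\,a\text{.}
    \]
    Then $\PHG(R^n)$ has a $\lambda$-spread if and only if $a \mid n$ and the defect of $\lambda$ is not in $\{1,\ldots,a-1\}$.
\end{theorem}

\begin{proof}
    The conditions are necessary by Lemma~\ref{lem:count}\ref{lem:count:blocks} and Theorem~\ref{thm:divisibility}.
    Assume that they hold.
    If $s = 0$, then $h = 0$ and Theorem~\ref{thm:fibred} applies.
    So let $s \geq a$.
    We have $h \leq m-1$.
    For $m = 2$ this implies $s \geq ha$, and we use Theorem~\ref{thm:fibred} again.
    Otherwise, we use Theorem~\ref{thm:large}.
\end{proof}

For rings of length $2$, the defect is the number of zero entries of $\lambda$.
In this case, the theorem takes the following form.

\begin{corollary}
    Let $R$ be a finite chain ring of length $2$ and $a \geq 1$.
    A spread of $\PHG(R^n)$ of shape $(2^a,1^{n-a-c},0^c)$ exists if and only if $a \mid n$ and either $c = 0$ or $c \geq a$.
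\end{corollary}

The smallest possible rank $n$ can be settled for all lengths as well.

\begin{corollary}\label{cor:half}
    Let $R$ be any finite chain ring and $n = 2a$.
    A $\lambda$-spread of $\PHG(R^n)$ exists if and only if $\lambda = (m^a,j^a)$ for some $j \in \{0,\ldots,m-1\}$.
\end{corollary}

\begin{proof}
    By Theorems~\ref{thm:inequality} and~\ref{thm:fibred}, a spread exists if and only if $s \geq ha$.
    As $s$ is a sum of $a$ numbers $\nu_i \leq h$, this means that all $\nu_i$ are equal.
\end{proof}

\begin{remark}
    A free shape has $h = m-1$ and $s = h(n-a)$.
    So Theorem~\ref{thm:fibred} contains the result of \cite{Landjev}.
    Moreover, none of our conditions involves $q$ or the structure of $R$ beyond its length.
\end{remark}

\begin{remark}\label{rem:threshold}
    The bound on $n$ in Theorem~\ref{thm:main} cannot be dropped for any $m \geq 3$, and it has to grow with $m$.
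    Indeed, for $2 \leq a \leq m-1$ the shape $(m^a,(m-1)^{n-a-1},0)$ has $s = h = m-1 \geq a$.
    It admits a spread for all large multiples $n$ of $a$, but by Theorem~\ref{thm:inequality}, there is none for $n < (m-1)(a-1) + 2a$.
    By Theorem~\ref{thm:fibred}, a spread of this shape is never fibred.
\end{remark}

Table~\ref{tab:three} shows what our results give in the first case which is not completely decided.

\begin{table}[htb]
    \caption{Existence of $\lambda$-spreads for $m = 3$, $a = 2$ and even $n \geq 4$}\label{tab:three}
    \centering
    \begin{tabular}{lllll}
        shape $\lambda$           & $h$      & $s$      & non-existence & existence   \\ \hline
        $(3^2,2^{n-2})$           & $0$      & $0$      & --            & all $n$     \\
        $(3^2,2^{n-3},1)$         & $1$      & $1$      & all $n$       & --          \\
        $(3^2,2^{n-3},0)$         & $2$      & $2$      & $n = 4$       & $n \geq 36$ \\
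        $(3^2,2^{n-4},1,0)$       & $2$      & $3$      & $n = 4$       & $n \geq 36$ \\
        all others                & $1$, $2$ & $\geq 2h$ & --           & all $n$
    \end{tabular}
\end{table}

\section{Open questions and future work}\label{sec:outlook}

The shapes not decided in this article are those with $a \mid n$, $a \leq s < ha$ and
\[
    (h+2)a - s \leq n < (2^{2h-1} + 1)\,ha\text{.}
\]
The lower bound is linear in the depth $h$, while the upper bound is exponential.
The exponential factor comes from Lemma~\ref{lem:trade}, which divides the parameter $b$ by $4$ in each layer.
It would be good to know whether a bound of the form $n \geq Cha$ with an absolute constant $C$ is sufficient in Theorem~\ref{thm:large}.

The smallest undecided shapes are $(3,3,2,2,2,0)$ and $(3,3,2,2,1,0)$ in $\PHG(R^6)$ for rings of length $3$.
For $q = 2$, a spread would consist of $84$ and $168$ blocks, respectively.
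These cases might also show whether existence can depend on $q$, or can distinguish rings like $\Z/8\Z$ and $\F_2[X]/(X^3)$.

Finally, Lemma~\ref{lem:intersection} only uses that a set of blocks covers all vectors in a coset of $R^nJ$ equally often.
So it is available for designs of higher index and strength in the sense of \cite{KL}, and one may ask which further divisibility conditions it imposes on them.

\end{document}
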